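\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\title{CAPE: Cell-Addressed Pauli Expansion\\ of Finite Element Operators in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cost of expanding a finite element stiffness matrix in the Pauli basis depends on how its $N$ degrees of freedom are numbered. The PHASE algorithm of Philo and Oskay numbers them by recursive bisection and takes $O(N^{2-1/(d+1)}\log N)$ operations on quasi-uniform $d$-dimensional meshes with balanced partitions. We introduce CAPE, a family of numberings that lowers the exponent to $1$ in every dimension and needs no balanced partition. For unstructured quasi-uniform meshes in two and three dimensions, it lists the exact expansion on $\log_2N+O(1)$ qubits in $O(N\log^2N)$ operations. Numbering rows and columns separately reduces this to $O(N\log N)$ in two dimensions. Storing each degree of freedom a bounded number of times gives $O(N\log N)$ Pauli strings in every dimension and on all shape-regular meshes, however strongly graded. The solution is preserved exactly, and the condition number up to a constant. For generic material coefficients we prove that $\Omega(N\log N)$ strings are necessary in all these settings. We also prove that $\Omega(N\log^2N)$ are necessary for a single numbering in which neighboring labels differ in boundedly many bits.
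\end{abstract}

\section{Introduction}

The finite element method (FEM) turns a boundary value problem into a sparse linear system $Ku=f$ in $N$ degrees of freedom (DoFs). Quantum linear solvers~\cite{hhl,vqls} treat such a system on about $n=\lceil\log_2N\rceil$ qubits, once $K$ has been supplied in a form that a circuit can use. A common form is a linear combination of unitaries (LCU)~\cite{lcu} in which every unitary is a Pauli string. This manuscript concerns the length of that expansion and the classical cost of producing it.

General matrices can be expanded in $O(n4^n)$ operations by tensorized recursion~\cite{tpd} or by the Fast Walsh--Hadamard Transform (FWHT)~\cite{georges}. The FWHT method groups entries by the bitwise XOR of their row and column indices, which we call the \emph{mask}. Empty groups can be skipped~\cite{khellat}. Faster algorithms exist if the expansion is promised to be short~\cite{spencer}. Short expansions are known for Cartesian grids with homogeneous or periodic material~\cite{suresh,dutta}. In particular, Dutta and Sarkar~\cite{dutta} obtain $\Theta(dN^{1/d})$ strings for a penalty approximation on uniform grids. For unstructured meshes and arbitrary coefficients, the best bound known to us is that of PHASE~\cite{phase}: $O(n2^{\gamma_dn})$ operations, with $\gamma_d=2-1/(d+1)$. It assumes a quasi-uniform mesh and balanced bisections, and graded meshes are left open there.

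A faster transform cannot shorten an expansion, but a different numbering can. Gray codes have been used for this purpose on chains and regular lattices~\cite{dimatteo,chang}. Sparsity alone is not enough, since a random $\Delta$-regular graph has $\Omega(N^{1-2/\Delta})$ masks under every numbering~\cite{abzz}. We show that the geometry of a mesh allows as few as $O(\log N)$.

In this manuscript, we present the Cell-Addressed Pauli Expansion (CAPE). It assigns the DoFs to the cells of a background grid and labels the cells so that adjacent labels have few distinct differences. Binning a quasi-uniform mesh and applying a Gray code already gives $O(\log^dN)$ masks, because a coupling can cross $d$ cell walls at a corner. Three further steps give Table~\ref{tab:results}. A checkerboard rounding reduces the number of walls crossed. An exact replication of DoFs reduces it to one. A randomized multilevel labeling replaces the Gray code on graded meshes.

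\begin{table}[h]
\centering
\caption{Order of the number of Pauli strings. On quasi-uniform meshes the same bounds hold for the running time. The encodings are defined in Section~\ref{sec:enc}.}
\label{tab:results}
\begin{tabular}{llll}
\toprule
Mesh & Encoding & $d=2$ & $d=3$\\
\midrule
Quasi-uniform & single, PHASE~\cite{phase} & $N^{5/3}\log N$ & $N^{7/4}\log N$\\
\midrule
Quasi-uniform & single & $N\log^2N$ & $N\log^2N$\\
Quasi-uniform & split & $N\log N$ & $N\log^2N$\\
Graded & single & $N\log^2N$ & $N\log^3N$\\
Quasi-uniform or graded & replicated & $N\log N$ & $N\log N$\\
\midrule
Lower bound & all three & $N\log N$ & $N\log N$\\
Lower bound & single, bounded mask weight & $N\log^2N$ & $N\log^2N$\\
\bottomrule
\end{tabular}
\end{table}

Several ingredients have precedents. The checkerboard rounding in three dimensions is modeled on the classical subdivision of a cube into five tetrahedra. Duplicated DoFs are standard in domain decomposition~\cite{feti} and are used in~\cite{dutta}. The multilevel labeling draws on embeddings of trees in hypercubes~\cite{bclr,lnrs} and on the multiscale covers used to embed hyperbolic spaces in products of trees~\cite{bds}.

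Section~\ref{sec:background} reviews masks and defines the encodings. Section~\ref{sec:framework} assigns DoFs to cells, and Section~\ref{sec:assembly} labels the cells and assembles the coefficients. Section~\ref{sec:complexity} proves the upper and lower bounds, and Section~\ref{sec:conclusion} concludes. The longer proofs are in Appendix~\ref{app}.

\section{Background}\label{sec:background}

\subsection{Pauli Basis and Masks}

We identify the basis states of $m$ qubits with $\F^m$, write $\oplus$ for addition, and write $|x|$ for Hamming weight. The Pauli strings are $P_{x,z}=i^{|x\wedge z|}X^xZ^z$ for $x,z\in\F^m$. Since $X^xZ^z|y\rangle=(-1)^{z\cdot y}|y\oplus x\rangle$, a matrix $A=\sum\alpha_{x,z}P_{x,z}$ has coefficients
\begin{equation}\label{eq:wht}
\alpha_{x,z}=\frac{(-i)^{|x\wedge z|}}{2^m}\sum_y(-1)^{z\cdot y}A_x(y),\qquad A_x(y):=A_{y\oplus x,\,y}.
\end{equation}
We call $x$ a \emph{mask} of $A$ if $A_x\neq0$. A matrix with $s$ masks has at most $s2^m$ strings, and one FWHT per mask computes them in $O(sm2^m)$ operations~\cite{georges,khellat}. We count elementary operations on reals and on indices at unit cost, and store a string as the pair $(x,z)$.

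The PHASE bound can be read as a mask count. Elements cut at depth at least $j$ share their first $j$ address bits, so they give at most $2^{n-j}$ masks. The shallower cut elements number $O(2^{((d-1)n+j)/d})$~\cite{phase}. At $j=n/(d+1)$ both counts have order $2^{dn/(d+1)}$, and multiplying by $n2^n$ gives $n2^{\gamma_dn}$. We therefore aim to reduce the number of masks.

\subsection{Quantum-Compatible Encodings}\label{sec:enc}

Let $K=\sum_eK_e$ be a nonzero real symmetric matrix assembled from element matrices, and put $\kappa=\max|K_{vw}|$. Two DoFs, possibly equal, are \emph{coupled} if they belong to a common element. Each element has at most $\nu$ DoFs, and each DoF belongs to at most $\nu$ elements.

\begin{definition}[Encoding]
Let $W_r,W_c\in\R^{2^m\times N}$ have nonnegative orthonormal columns. A matrix $A$ \emph{encodes} $K$ if
\begin{equation}\label{eq:enc}
AW_c=W_rK,\qquad A^\top W_r=W_cK.
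\end{equation}
We use three kinds of encoding.
\begin{enumerate}[i.]
\item \emph{Single numbering:} $W_r=W_c=W$ is a $0/1$ matrix and $A=WKW^\top$.
\item \emph{Split numbering:} $W_r$ and $W_c$ are $0/1$ matrices and $A=W_rKW_c^\top$.
\item \emph{Replicated encoding:} $W_r=W_c$ has $O(1)$ nonzero entries per column and $A$ is symmetric.
\end{enumerate}
\end{definition}

Equation~\eqref{eq:enc} says that $K$ is a direct summand of $A$. If $K$ is invertible, the minimum-norm solution of $A\tilde u=W_rf$ is exactly $W_cK^{-1}f$. A single numbering is the zero-padded index injection used by PHASE. A split numbering also reorders the equations. It keeps the nonzero singular values, and a Hermitian dilation restores symmetry with one more qubit and at most twice as many strings.

\section{Algorithmic Framework of CAPE}\label{sec:framework}

We first state the geometric properties that are used. Implied constants depend only on $d$, $\nu$ and the constant $\Lambda\ge1$ below.

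\begin{definition}[Quasi-uniform mesh]\label{def:Q}
Each DoF has a position $p_v\in[1,L]^d$, where $L^d\le\Lambda N$. Coupled DoFs satisfy $\|p_v-p_w\|_\infty<1/4$. Every unit cube contains the positions of at most $\Lambda$ DoFs.
\end{definition}

\begin{definition}[Graded mesh]\label{def:G}
Each DoF has a position $p_v\in\R^d$ and a size $h_v>0$. Coupled DoFs satisfy $\|p_v-p_w\|_\infty\le\Lambda h_v$ and $h_w\le\Lambda h_v$. Every cube of side $h$ contains the positions of at most $\Lambda$ DoFs with $h\le h_v\le2h$.
\end{definition}

The meshes of~\cite{phase} have element size $h\asymp N^{-1/d}$ on a fixed domain, and satisfy Definition~\ref{def:Q} after translation and scaling by a small multiple of $1/h$. A shell with a fixed bi-Lipschitz parametrization by a plane domain satisfies it with $d=2$.

Definition~\ref{def:G} holds for every shape-regular mesh in which touching elements have comparable diameters. Take $p_v$ in an element containing $v$ and let $h_v$ be its diameter; the last condition follows by comparing volumes. This covers conforming shape-regular simplicial meshes of Lipschitz domains for $d\ge2$, and balanced octrees. The ratio $h_{\max}/h_{\min}$ is unrestricted. Definition~\ref{def:Q} implies Definition~\ref{def:G} with $h_v=1$.

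\subsection{Checkerboard Rounding}

For $c\in\Z^s$ let $\chi(c)=(-1)^{c_1+\dots+c_s}$. For $\sigma=\pm1$ and $p\in\R^s$, let $\rho_\sigma(p)$ be any minimizer over $c\in\Z^s$ of
\begin{equation}
\|p-c\|_2^2-\sigma\chi(c)/4 .
\end{equation}
This is nearest-point rounding with the cells of one color enlarged.

\begin{proposition}[Checkerboard rounding]\label{prop:round}
Let $\|p-p'\|_\infty<1/4$, $c=\rho_\sigma(p)$ and $c'=\rho_{\sigma'}(p')$. Then $\|c-p\|_\infty\le3/4$ and $\|c-c'\|_\infty\le1$. Moreover:
\begin{enumerate}[(a)]
\item if $\sigma=\sigma'$ and $s\le3$, then $\|c-c'\|_1\le2$;
\item if $\sigma=-\sigma'$ and $s\le2$, then $\|c-c'\|_1\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Comparing $c$ with $c\pm e_i$ and with $c\pm e_i\pm e_j$ gives
\begin{equation}
|p_i-c_i|\le\tfrac12+\tfrac14\sigma\chi(c),\qquad |p_i-c_i|+|p_j-c_j|\le1\quad(i\ne j),
\end{equation}
and likewise for $c'$. Hence $|p_i-c_i|\le3/4$ and $|c_i-c_i'|<7/4$.

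Suppose that $\sigma'\chi(c')=-1$. If $c$ and $c'$ differed in two coordinates $i$ and $j$, then
\[
2=|c_i-c_i'|+|c_j-c_j'|\le1+2\|p-p'\|_\infty+\tfrac12<2.
\]
So $\|c-c'\|_1\le1$. The case $\sigma\chi(c)=-1$ is symmetric. In the remaining case $\chi(c)\chi(c')=\sigma\sigma'$. Then $\|c-c'\|_1$ is even and at most $3$ in (a), and odd and at most $2$ in (b).
\end{proof}

\subsection{Sites for Graded Meshes}\label{sec:sites}

A graded mesh needs cells at many scales. Fix an odd integer $b\ge5$ so large that
\begin{equation}
\eta:=\log_b(1+\Lambda),\qquad\varepsilon:=(d+1)\eta\qquad\text{satisfy}\qquad(2d+4)\varepsilon\le1/4.
\end{equation}

\begin{definition}[Sites]
A \emph{site} $\zeta=(k,c)\in\Z\times\Z^d$ has level $k$ and cell $I_1\times\dots\times I_d$, where $I_i=b^{-k}[c_i,c_i+1]$. Two sites are \emph{adjacent} if they have the same level and $\|c-c'\|_1=1$, or if their levels differ by one and one cell contains the other.
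\end{definition}

Put $t_v=\log_b(1/h_v)-1$. The \emph{cost} of a site for the DoF $v$ is $f_v=f_v^0+\dots+f_v^d$, where
\begin{equation}
f_v^0(\zeta)=\dist(t_v,[k,k+1]),\qquad f_v^i(\zeta)=\log_b\Big(1+\frac{\dist(p_{v,i},I_i)}{h_v}\Big)\quad(i\ge1).
\end{equation}
We say that $\zeta$ is \emph{near} $v$ if $f_v(\zeta)\le1/4$.

\begin{proposition}[Properties of the cost]\label{prop:cost}
\leavevmode
\begin{enumerate}[(a)]
\item If $v$ and $w$ are coupled, then $|f_v^i-f_w^i|\le\eta$ for each $i$, so $|f_v-f_w|\le\varepsilon$.
\item If $\zeta$ is near $v$, then $\dist(p_{v,i},I_i)<b^{1/4}h_v<b^{-k}/2$ for all $i$. At most $2^{d+1}$ sites are near $v$, on at most two consecutive levels. Each site is near $O(1)$ DoFs.
\item If $\zeta$ is near $v$ and $f_v^i(\zeta)>0$, then at some adjacent site the term $f_v^i$ is zero and no other term is larger. For $\tau\in[0,1/4]$, the set $\{f_v\le\tau\}$ is nonempty and connected.
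\end{enumerate}
\end{proposition}

Ordinary rounding can leave coupled DoFs $d+1$ steps apart in the site graph. A checkerboard bias saves one step.

\begin{proposition}[One site per DoF]\label{prop:single}
For $d\ge2$, each DoF $v$ of a graded mesh can be assigned a site $\rho(v)$ near $v$, in $O(1)$ operations, with the following property. If $v$ and $w$ are coupled, then $\rho(v)$ and $\rho(w)$ are joined by a path of at most $d$ steps that uses only their own levels.
\end{proposition}

These two propositions are proved in Appendices~\ref{app:cost} and~\ref{app:single}.

\subsection{Replication of DoFs}

To reach a single step, we place a copy of $v$ on each site of small cost and distribute every entry $K_{vw}$ among pairs of neighboring copies. Let
\begin{equation}
\Phi(v)=\{\zeta:f_v(\zeta)\le(2d+3)\varepsilon\}.
\end{equation}
The \emph{copies} of $v$ are the pairs $(v,\zeta)$ with $\zeta\in\Phi(v)$. Let column $v$ of $W$ equal $|\Phi(v)|^{-1/2}$ on these copies and zero elsewhere.

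\begin{proposition}[Exact replication]\label{prop:rep}
For a graded mesh one can build, in $O(N)$ operations, a symmetric matrix $A$ indexed by the copies such that:
\begin{enumerate}[(a)]
\item $AW=WK$;
\item each row has $O(1)$ nonzero entries, each of size $O(\kappa)$, and they join copies on equal or adjacent sites;
\item on the orthogonal complement of the range of $W$, the spectrum of $A$ lies in $[\kappa,C\kappa]$, with $C=O(1)$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:rep}. After the copies are labeled, we put $\kappa$ on the diagonal at unused labels. If $K$ is positive definite, then $\lambda_{\min}(K)\le\kappa\le\lambda_{\max}(K)$. Hence $A$ is positive definite and $\operatorname{cond}(A)\le C\operatorname{cond}(K)$.

\section{Cell-Addressed Pauli Assembly}\label{sec:assembly}

\subsection{Gray Labels on a Single Grid}

The reflected Gray code is $g(c)=c\oplus\lfloor c/2\rfloor$. Consecutive integers have binary forms $u01^j$ and $u10^j$. Their codes therefore differ only in bit $j$, and the $j$ lowest bits of both codes read $10\cdots0$. The first fact limits the number of masks. The second shortens the transforms.

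\begin{proposition}[Gray assembly]\label{prop:gray}
Let the rows and the columns of $A$ be assigned to cells in $\{0,\dots,2^k-1\}^d$, with $2^{dk}=O(N)$ and $O(1)$ rows and columns per cell. Suppose that each nonzero entry has size $O(\kappa)$ and joins cells with $\|c-c'\|_\infty\le1$ and $\|c-c'\|_1\le r$, where $r\ge1$. Label each row and column by
\[
g(c_1)\,\|\cdots\|\,g(c_d)\,\|\,\text{slot},
\]
where the slot is a $\lambda$-bit index within the cell and $\lambda=O(1)$. Then:
\begin{enumerate}[(a)]
\item there are $O(\log^rN)$ masks, each of weight at most $r+\lambda$;
\item $O(N\log N)$ operations build a table of $O(N)$ numbers, from which any Pauli coefficient is obtained in $O(1)$ operations;
\item $\sum|\alpha_{x,z}|=O(\kappa\sqrt N)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Here $m=dk+\lambda$. A mask flips some slot bits and one bit $j_i$ in each axis $i$ of a set $I$ with $|I|\le r$. There are at most $2^\lambda\sum_{s\le r}\binom ds k^s$ such masks, which proves (a).

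For such a mask $x$, put $F(x)=\sum_{i\in I}j_i$. On the support of $A_x$, the $j_i$ lowest bits of each axis $i\in I$ have known values. The sum in~\eqref{eq:wht} is therefore a sign, determined by at most $d$ bits of $z$, times a transform of length $2^{m-F(x)}$ in the other bits. We store these transforms. Their total length is at most
\begin{equation}
\sum_x2^{m-F(x)}\le2^{m+\lambda}\Big(1+\sum_{j\ge0}2^{-j}\Big)^d=3^d2^{m+\lambda}=O(N),
\end{equation}
so the FWHTs cost $O(Nm)$ in all. The phase in~\eqref{eq:wht} depends on $O(1)$ bits of $z$. This proves (b).

By the Cauchy--Schwarz inequality and Parseval's identity,
\[
\sum_z|\alpha_{x,z}|\le\|A_x\|_2=O\big(\kappa\,2^{(m-F(x))/2}\big).
\]
Summing over $x$ as above gives (c).
\end{proof}

\subsection{Multilevel Labels on Graded Meshes}

A graded mesh occupies an irregular set of sites, possibly on many more than $\log N$ levels, so Gray coordinates can be too long. The following labeling applies to any finite set of sites.

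\begin{proposition}[Site labeling]\label{prop:label}
Let $\mathcal Z$ be a set of $M\ge2$ sites with levels in $[k_{\min},k_{\max}]$. There are a map $\Psi$ from the sites of level at least $k_{\min}$ to $\F^{m'}$, and a set $S_1\ni0$, such that:
\begin{enumerate}[(a)]
\item $2^{m'}\le4M$, and each value of $\Psi$ is taken by $O(1)$ sites of $\mathcal Z$;
\item $|S_1|=O(\log M)$, and $\Psi(\zeta)\oplus\Psi(\zeta')\in S_1$ for all adjacent $\zeta,\zeta'$.
\end{enumerate}
A randomized algorithm that never errs computes $\Psi$ on $\mathcal Z$ in $O(M(\log M+k_{\max}-k_{\min}))$ expected operations.
\end{proposition}

The construction is given in Appendix~\ref{app:label}. Each level contributes a piecewise constant vector to $\Psi$, and different levels jump across different walls, so one step changes only one block of bits. Random choices bring the number of sites per label down to $O(\log^2M)$. Two greedy rounds then bring it to $O(1)$.

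\section{Asymptotic Complexity Analysis}\label{sec:complexity}

\subsection{Upper Bounds}

\begin{theorem}[Quasi-uniform meshes]\label{thm:Q}
For a quasi-uniform mesh, $K$ has encodings on $\log_2N+O(1)$ qubits with $O(N\log^rN)$ Pauli strings, where
\begin{equation}
r=\begin{cases}
\lceil2d/3\rceil&\text{for a single numbering},\\
\lceil d/2\rceil&\text{for a split numbering},\\
1&\text{for a replicated encoding}.
\end{cases}
\end{equation}
In each case the encoding and its full expansion are computed deterministically in $O(N\log^rN)$ operations, and all conclusions of Proposition~\ref{prop:gray} hold.
\end{theorem}

\begin{proof}
For the single numbering, divide the axes into groups of three, with the last group possibly smaller. Apply $\rho_{+1}$ to each group of coordinates of $p_v$. By Proposition~\ref{prop:round}(a), coupled DoFs receive cells at $\ell_1$-distance at most $\lceil2d/3\rceil$.

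For the split numbering, use groups of two, with $\rho_{+1}$ for rows and $\rho_{-1}$ for columns. Proposition~\ref{prop:round}(b) gives distance at most $\lceil d/2\rceil$. In both cases the $\ell_\infty$-distance is at most one, the cells lie in a box of side $O(L)$, and each cell receives $O(1)$ DoFs.

For the replicated encoding, take $h_v=1$ and dilate positions and sizes together so that the common value of $t_v$ is a half-integer. All near sites then lie on one level. Their cells have side comparable to $h_v$, so they lie in a box of $O(N)$ cells. Proposition~\ref{prop:rep} gives distance at most one, and Proposition~\ref{prop:cost}(b) gives $O(1)$ copies per cell.

Each assignment takes $O(N)$ operations. Apply Proposition~\ref{prop:gray} and read off the $2^m=O(N)$ coefficients of each mask.
\end{proof}

The single numbering is in the setting of~\cite{phase}. It replaces $\gamma_d$ by $1$, and both $N^{5/3}\log N$ and $N^{7/4}\log N$ by $N\log^2N$. No separator is computed, so partition imbalance plays no role.

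\begin{theorem}[Graded meshes]\label{thm:G}
For a graded mesh, $K$ has encodings on $\log_2N+O(1)$ qubits with $O(N\log^rN)$ Pauli strings, where $r=d$ for a single numbering (if $d\ge2$) and $r=1$ for a replicated encoding. The encoding and its exact expansion are computed in
\begin{equation}
O\big(N\log^{r+1}N+N\log(h_{\max}/h_{\min})\big)
\end{equation}
expected operations.
\end{theorem}

\begin{proof}
Let $\mathcal Z$ consist of the sites $\rho(v)$ of Proposition~\ref{prop:single}, or of the union of the sets $\Phi(v)$, and apply Proposition~\ref{prop:label}. We have $|\mathcal Z|=O(N)$ and $k_{\max}-k_{\min}=O(1+\log(h_{\max}/h_{\min}))$. By Propositions~\ref{prop:cost}(b) and~\ref{prop:label}(a), each value of $\Psi$ is shared by $O(1)$ DoFs or copies. Appending $\lambda=O(1)$ slot bits makes the labels distinct.

Every nonzero entry joins sites at most $r$ steps apart. Apart from its slot bits, its mask is thus a sum of $r$ members of $S_1$. There are at most $2^\lambda|S_1|^r=O(\log^rN)$ masks, and one FWHT per mask completes the expansion.
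\end{proof}

\subsection{A Lower Bound for All Three Encodings}

Special matrices can have short expansions through cancellation, as in~\cite{suresh,dutta}. A lower bound must therefore let the material vary. Give each element a modulus $a_e>0$, so that $K(a)=\sum_ea_eK_e$.

Call a family of encodings \emph{element-local} if, on a nonempty open set of moduli, $W_r$ and $W_c$ are fixed and
\begin{equation}
A(a)=A_0+\sum_ea_eA_e,
\end{equation}
where each $A_e$ has at most $s_0$ nonzero entries. Every single or split numbering is element-local with $s_0=\nu^2$. So is our replicated encoding, with $s_0=O(1)$, when $\kappa$ is replaced by a fixed upper bound on a bounded set of moduli.

\begin{theorem}\label{thm:low}
Let $N\ge2$ and let the $K_e$ be positive semidefinite. Suppose that the graph joining $v$ and $w$ whenever some $(K_e)_{vw}\ne0$ is connected. For an element-local family, let $S$ be the set of masks of the $A_e$. Then $|S|\ge\log_2N$. For almost every $a$ in the open set, the number of Pauli strings of $A(a)$ is at least
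\[
2^m|S|/s_0\ \ge\ N\log_2N/s_0 .
\]
\end{theorem}

\begin{proof}
Say that row $y$ represents $v$ if $(W_r)_{yv}>0$, and define this for columns using $W_c$. Nonnegative orthonormal vectors have disjoint supports, so a row or column represents at most one DoF. Differentiating~\eqref{eq:enc} gives $A_eW_c=W_rK_e$ and $A_e^\top W_r=W_cK_e$.

Let row $y$ represent $v$, and let $(K_e)_{vw}\ne0$. Then $(A_eW_c)_{yw}\ne0$, so $A_e$ has a nonzero entry in row $y$ and in a column representing $w$. Semidefiniteness gives $(K_e)_{ww}>0$. By the second identity, that column has a nonzero entry in a row representing $w$. This row differs from $y$ by the sum of two members of $S$. By connectivity, one coset of the span of $S$ contains $N$ distinct rows. Hence $2^{|S|}\ge N$.

For $x\in S$, choose $e$ with $\varphi:=(A_e)_x\ne0$, and let $\hat\varphi(z)=\sum_y(-1)^{z\cdot y}\varphi(y)$. Then $\sum_z|\hat\varphi(z)|^2=2^m\|\varphi\|_2^2$, while $|\hat\varphi(z)|^2\le s_0\|\varphi\|_2^2$ for every $z$. So $\hat\varphi(z)\ne0$ for at least $2^m/s_0$ values of $z$; this is the discrete uncertainty principle~\cite{ds}. For each such $z$, the coefficient $\alpha_{x,z}$ is a nonconstant affine function of $a$, and so vanishes only on a null set.
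\end{proof}

There are countably many single and split numberings. For almost every $a$ the bound therefore holds for all of them at once, even if the numbering is chosen with knowledge of $a$. Thus every $N\log N$ entry of Table~\ref{tab:results} is optimal. On quasi-uniform meshes the corresponding time to list the expansion is optimal as well.

\subsection{A Second Logarithm for Single Numberings}

The next result explains the gain from splitting or replicating. Its proof is in Appendix~\ref{app:pairs}.

\begin{theorem}\label{thm:pairs}
Consider a shape-regular, quasi-uniform family of conforming simplicial meshes of a fixed simply connected Lipschitz polytope in $\R^d$, $d\ge2$. Let the number $N$ of vertices be sufficiently large. For every injective labeling of the vertices by bit strings, there are at least $(\log_2N)^2/25$ ordered pairs $(i,j)$ such that bits $i$ and $j$ both change along some mesh edge.
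\end{theorem}

Suppose that there is one DoF per vertex and that each edge carries a nonzero entry of some $K_e$. A mask of weight at most $\omega$ accounts for at most $\omega^2$ pairs. By Theorems~\ref{thm:low} and~\ref{thm:pairs}, a single numbering whose masks have weight at most $\omega$ has $\Omega(N\log^2N/\omega^2)$ strings for almost every $a$. The masks in Theorem~\ref{thm:Q} have bounded weight. Among single numberings with that property, $N\log^2N$ is therefore the exact order for $d=2$ and $d=3$.

\section{Conclusion}\label{sec:conclusion}

CAPE reduces the exponent of finite element Pauli assembly from $2-1/(d+1)$ to the optimal value $1$. It needs no balanced partition and extends to graded meshes. With a bounded number of copies per DoF, the optimal length of an element-local expansion is $\Theta(N\log N)$ for generic coefficients, on shape-regular meshes in every fixed dimension.

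These results are asymptotic, and we report no numerical experiments. The register exceeds $\lceil\log_2N\rceil$ by a constant number of qubits. The constants in the site construction are large and have not been optimized. The bounds concern classical preprocessing and do not by themselves give a quantum speedup; in particular, our bound on the LCU normalization still grows as $\sqrt N$.

Two gaps remain for single numberings in two and three dimensions. When masks may have unbounded weight, the optimal length on quasi-uniform meshes is only known to lie between $N\log N$ and $N\log^2N$. For graded three-dimensional meshes, we do not know whether $N\log^3N$ can be lowered to $N\log^2N$.

\appendix
\section{Analytical Derivations}\label{app}

\subsection{Properties of the Cost (Proposition~\ref{prop:cost})}\label{app:cost}

(a) We have $|t_v-t_w|\le\log_b\Lambda$, which settles $i=0$. For $i\ge1$ put $D_u=\dist(p_{u,i},I_i)$. Then
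\[
1+D_v/h_v\le1+\Lambda+\Lambda D_w/h_w\le(1+\Lambda)(1+D_w/h_w),
\]
and the same holds with $v$ and $w$ exchanged.

(b) Nearness gives $k-\frac14\le t_v\le k+\frac54$. This allows at most two consecutive levels, and implies $b^{-k-9/4}\le h_v\le b^{-k-3/4}$. Nearness also gives
\[
\dist(p_{v,i},I_i)<b^{1/4}h_v\le b^{-k-1/2}<b^{-k}/2,
\]
which allows at most two intervals per axis and level. The DoFs near a given site have sizes comparable to $b^{-k}$ and lie in a cube of side $2b^{-k}$. By Definition~\ref{def:G} there are $O(1)$ of them.

(c) If $i\ge1$, shift $I_i$ by one step toward $p_{v,i}$. By (b), the new interval contains $p_{v,i}$. If $i=0$ and $t_v<k$, move to the parent cell, which is no farther from $p_v$ in any coordinate. If $i=0$ and $t_v>k+1$, move to a child cell that is nearest to $p_v$ in every coordinate, which leaves the other terms unchanged.

Repeating these moves leads to a site of cost zero without increasing the cost. The sites of cost zero are those with $t_v\in[k,k+1]$ whose cell contains $p_v$. On each level they are connected. If two levels occur, the parent of each finer site also has cost zero. Hence $\{f_v\le\tau\}$ is connected. \qed

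\subsection{One Site per DoF (Proposition~\ref{prop:single})}\label{app:single}

Put $\chi(k,c)=(-1)^{k+c_1+c_2}$, and let $\rho(v)$ minimize $f_v-2\eta\chi$. Comparison with a site of cost zero gives $f_v(\rho(v))\le4\eta$, so only near sites need to be examined. The terms $f_v^i$ with $i\ge3$ vanish at $\rho(v)$. Indeed, they can be made zero at any level without affecting $\chi$.

Let $v$ and $w$ be coupled. Since $4\eta+\varepsilon\le1/4$, both $\rho(v)$ and $\rho(w)$ are near both DoFs. Let their levels be $k\le k'\le k+1$, with intervals $I_i$ and $I_i'$ respectively. By Proposition~\ref{prop:cost}(b), both intervals are at distance less than $b^{-k'}/2$ from $p_{v,i}$, and also from $p_{w,i}$. Their endpoints lie in $b^{-k'}\Z$, so they intersect.

If $k=k'$, then $d$ steps suffice. If $k'=k+1$, move from the finer site to its parent, and then take one step in each axis with $I_i'\not\subset I_i$. It remains to show that this cannot happen for both $i=1$ and $i=2$.

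Suppose it does. For $i=1,2$ the two intervals meet in a single point $\xi_i\in b^{-k}\Z$, and $p_{v,i}$ and $p_{w,i}$ are within $b^{-k'}/2$ of $\xi_i$. Consider three binary choices: the level, the side of $\xi_1$, and the side of $\xi_2$. For $u\in\{v,w\}$, each of $f_u^0,f_u^1,f_u^2$ depends only on the corresponding choice. Because $b$ is odd, the interval on a given side of $\xi_i$ has an index of the same parity at both levels. Changing any one choice therefore reverses $\chi$.

The two sites differ in all three choices, so we may assume that $\chi(\rho(v))=1$ and $\chi(\rho(w))=-1$. Put $\Delta_i(u)=f_u^i(\rho(w))-f_u^i(\rho(v))$. Minimality of $\rho(w)$ under one change gives $\Delta_i(w)\le-4\eta$ for $i=0,1,2$. By Proposition~\ref{prop:cost}(a), $\Delta_i(v)\le-2\eta$. But minimality of $\rho(v)$ under two changes gives $\Delta_0(v)+\Delta_1(v)\ge0$, a contradiction. \qed

\subsection{Exact Replication (Proposition~\ref{prop:rep})}\label{app:rep}

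\subsubsection{Transport between copies}
Let $v\ne w$ be coupled. Form the bipartite graph with parts $\Phi(v)$ and $\Phi(w)$ that joins equal or adjacent sites. We claim that it is connected.

The core $\Phi_0=\{f_v\le2(d+1)\varepsilon\}$ is nonempty and connected, and it lies in both $\Phi(v)$ and $\Phi(w)$. Its two copies therefore span a connected subgraph. Any other site of $\Phi(v)\cup\Phi(w)$ satisfies
\[
2(d+1)\varepsilon<f_v\le(2d+4)\varepsilon\le1/4.
\]
One of its $d+1$ cost terms exceeds $2\varepsilon$. By Proposition~\ref{prop:cost}(c), the site is adjacent to the core. This proves the claim.

Choose a spanning tree of the bipartite graph. Removing leaves one at a time determines a real matrix $T_{vw}$, supported on the tree, with row sums $1/|\Phi(v)|$ and column sums $1/|\Phi(w)|$. The last equation is consistent because both totals equal one. Each entry is, up to sign, the imbalance between the prescribed sums on one side of a tree edge. It therefore has absolute value at most one. Put $T_{wv}=T_{vw}^\top$ and $T_{vv}=I/|\Phi(v)|$, and define, for coupled DoFs,
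\begin{equation}
A^\circ_{(v,\zeta),(w,\zeta')}=\sqrt{|\Phi(v)|\,|\Phi(w)|}\;T_{vw}(\zeta,\zeta')\,K_{vw}.
\end{equation}
All other entries are zero. This matrix is symmetric and satisfies (b), so $\|A^\circ\|\le C_0\kappa$ with $C_0=O(1)$. The row sums give
\[
(A^\circ W)_{(v,\zeta),w}=|\Phi(v)|^{-1/2}K_{vw}=(WK)_{(v,\zeta),w}.
\]

\subsubsection{The complementary block}
Let $\mathcal L$ be the Laplacian of the graph that joins copies of the same DoF on adjacent sites. Each $\Phi(v)$ is connected and has at most $2^{d+1}$ members. So the kernel of $\mathcal L$ is the range of $W$, and its other eigenvalues lie in an interval $[\lambda_0,\lambda_1]\subset(0,\infty)$ that depends only on $d$. Set
\begin{equation}
A=A^\circ+\frac{(C_0+1)\kappa}{\lambda_0}\,\mathcal L .
\end{equation}
Properties (a) and (b) persist. By symmetry, $A$ preserves the orthogonal complement of the range of $W$. Its eigenvalues there lie between $\kappa$ and $(C_0+(C_0+1)\lambda_1/\lambda_0)\kappa$. Each coupled pair requires $O(1)$ work. \qed

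\subsection{Site Labeling (Proposition~\ref{prop:label})}\label{app:label}

\subsubsection{Setup}
Let $q=\lceil\log_2M\rceil+1$, and fix a constant $\beta$ with $2^\beta\ge2b^{3d}$. Let $J$ be the largest integer with $\mu:=M2^{-\beta J}\ge q^2$, so that $\mu<2^\beta q^2$. If $J<1$, then $M=O(1)$ and $\Psi=0$ works. Otherwise take the label space
\begin{equation}
U_0\oplus\dots\oplus U_{J-1}\oplus U'\oplus U'',\qquad\dim U_i=\beta,\quad\dim U'=\dim U''=\lceil\log_2q\rceil .
\end{equation}
It has at most $(M/q^2)(2q)^2=4M$ elements. Let $S_1$ be the union of these subspaces. Then $|S_1|\le J2^\beta+4q=O(\log M)$.

The \emph{cut points} of level $j$ are the points of $b^{-j}\Z\setminus b^{-j+1}\Z$. Different levels have disjoint cut points. Those of level $j$ divide $\R$ into intervals of length at most $2b^{-j}$. A \emph{cap} of level $j$ is a product of $d$ such intervals. The cell of a site $\zeta$ of level $k\ge j$ lies in exactly one cap $C_j(\zeta)$ of level $j$.

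We assign a vector $\psi(C)$ to each cap. It lies in $U_{(j/3)\bmod J}$, $U'$ or $U''$ according as $j\equiv0$, $1$ or $2\pmod3$. With $j_0=k_{\min}-3J$, define
\begin{equation}
\Psi(\zeta)=\underbrace{\bigoplus_{\substack{j_0\le j\le k\\3\mid j}}\psi(C_j(\zeta))}_{\Psi_0(\zeta)}\ \oplus\bigoplus_{\substack{k-2\le j\le k\\3\nmid j}}\psi(C_j(\zeta)).
\end{equation}
We call the caps in the first sum the \emph{permanent} caps of $\zeta$. There are at least $J$ of them.

\subsubsection{Differences between adjacent sites}
A step within a level crosses one coordinate value, which is a cut point of at most one level. At most one cap changes, so the difference lies in $S_1$. A step to a child of level $k+1$ adds the vector of a cap of level $k+1$. If $3\nmid k+1$, it also removes the vector of a cap of level $k-2$, which lies in the same subspace. This proves (b) for every choice of $\psi$.

\subsubsection{Random permanent caps}
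For levels divisible by three, choose the $\psi(C)$ independently and uniformly in their subspaces. Fix $y$, and let $X$ count the sites of $\mathcal Z$ with $\Psi_0=y$. Order $\mathcal Z$ by nondecreasing level, breaking ties arbitrarily.

For a tuple $\zeta_1<\dots<\zeta_q$, let $r_i$ be the largest $r\le J$ such that none of the $r$ finest permanent caps of $\zeta_i$ is a permanent cap of an earlier site in the tuple. These $r_i$ caps use distinct subspaces. Given the vectors of all other caps, the labels of the earlier sites are fixed, and $\Psi_0(\zeta_i)=y$ has probability at most $2^{-\beta r_i}$. Hence
\begin{equation}
\Pr[\Psi_0(\zeta_1)=\dots=\Psi_0(\zeta_q)=y]\le\prod_i2^{-\beta r_i}.
\end{equation}

Fix $\zeta_1,\dots,\zeta_{i-1}$ and $r<J$. We count the later sites $\zeta_i$ with $r_i=r$. Let $k_l$ denote the level of $\zeta_l$. The $(r+1)$-th finest permanent cap of $\zeta_i$ has level
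\[
j=3\lfloor k_i/3\rfloor-3r\ge k_i-3r-2,
\]
and it is a permanent cap of some earlier $\zeta_l$. Thus $j\le k_l\le k_i$. There are at most $q$ choices of $l$ and $3r+3$ choices of $k_i-k_l$. These determine the cap, which contains at most $(2b^{3r+2})^d$ cells of level $k_i$. Consequently
\begin{equation}\label{eq:near}
\sum_{\zeta_i:\ r_i<J}2^{-\beta r_i}\le q(2b^2)^d\sum_{r\ge0}(3r+3)2^{-r}=C_1q,\qquad C_1:=12(2b^2)^d.
\end{equation}

Now sum over all tuples. First choose the $s$ indices with $r_i=J$ and their sites, in at most $\binom qs\binom Ms$ ways. Then sum over the other sites using~\eqref{eq:near}, starting with the last index. This gives
\[
\mathbb E\binom Xq\le\sum_{s=0}^q\binom qs\frac{\mu^s}{s!}(C_1q)^{q-s}.
\]
Since $q!/s!\le q^{q-s}$, it follows that
\begin{equation}
\mathbb E[X(X-1)\cdots(X-q+1)]\le(\mu+C_1q^2)^q.
\end{equation}
By Markov's inequality, $X\ge q+2(\mu+C_1q^2)$ has probability at most $2^{-q}$. There are at most $M$ values of $y$. With probability at least $1/2$, every value of $\Psi_0$ is therefore taken by $O(q^2)$ sites of $\mathcal Z$.

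\subsubsection{Greedy completion}
Group the sites of $\mathcal Z$ by the cap that supplies their $U'$ component. A group lies in one cap and on three consecutive levels, so it has at most $R=3(2b^2)^d$ members. Suppose that each current label is shared by at most $\ell$ sites.

Process the groups one at a time. Call a pair $(y,u)$, with $u\in U'$, \emph{full} if more than $2R\ell/|U'|$ processed sites have current label $y$ and component $u$. For each $y$, fewer than $|U'|/(2R)$ values of $u$ are full. A group involves at most $R$ values of $y$. So at least half of the vectors in $U'$ place no member of the group on a full pair. Assign such a vector to its cap.

At the end, each extended label is shared by at most $2R\ell/q+R=O(q)$ sites. Repeating the procedure with $U''$ reduces this to $O(1)$. Caps that were never used receive the zero vector. This proves (a).

\subsubsection{Cost}
Store the vectors of the caps in a hash table, sampling each when it is first needed. Evaluating $\Psi_0$ takes $O(J+k_{\max}-k_{\min})$ expected operations per site. Check the number of sites per label and resample if it is too large; the expected number of attempts is at most two. In the greedy rounds, random trials find an admissible vector in $O(1)$ expected operations per group. \qed

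\subsection{Pairs of Jointly Changing Bits (Theorem~\ref{thm:pairs})}\label{app:pairs}

\subsubsection{Two properties of the mesh graph}
The graph of vertices and edges is connected and has maximum degree $\Delta=O(1)$. A \emph{bond} is a minimal nonempty edge cut. We use three standard facts~\cite{diestel}. Every cut is a disjoint union of bonds. Both sides of a bond are connected. An edge set that meets every cycle in an even number of edges is a cut.

First, the edges of a bond $B$ form a connected subgraph; this argument is in the style of~\cite{timar}. Let $B_1$ be the edge set of one component of $B$. A triangle contains zero or two edges of $B$, and two such edges share a vertex. So every triangle meets $B_1$ evenly. The domain is simply connected, so triangles generate the cycle space over $\F$. Hence $B_1$ is a cut, and $B_1=B$.

Second, a vertex set $D$ with edge boundary $\partial D$ satisfies
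\begin{equation}\label{eq:iso}
\min(|D|,N-|D|)=O(|\partial D|^2).
\end{equation}
Let $u$ be the piecewise linear interpolant of the indicator of $D$, and let $h$ be the mesh size. Then $\|\nabla u\|_{L^1}=O(h^{d-1}|\partial D|)$. For every constant $c$, the inequality $|u-c|\ge1/2$ holds at all vertices of $D$ or at all other vertices. By equivalence of norms on each simplex,
\[
\int|u-c|^{d/(d-1)}=\Omega\big(h^d\min(|D|,N-|D|)\big).
\]
The Poincar\'e--Sobolev inequality $\inf_c\|u-c\|_{L^{d/(d-1)}}\le C\|\nabla u\|_{L^1}$ now bounds the minimum by $O(|\partial D|^{d/(d-1)})$. This gives~\eqref{eq:iso}.

\subsubsection{Light bits have small bonds}
Put $t=\frac15\log_2N$, and suppose that there are fewer than $t^2$ pairs. Discard the bits that are constant. Each remaining bit contributes the pair $(i,i)$, so fewer than $t^2$ bits remain.

Let $\Gamma_i$ be the set of bits that change together with bit $i$ along some edge. Call $i$ \emph{light} if $|\Gamma_i|\le t$, and \emph{heavy} otherwise. Fewer than $t$ bits are heavy.

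For each light $i$, split the cut formed by the edges that change bit $i$ into disjoint bonds, said to have \emph{color} $i$. Such a bond $B$ is connected, so the labels of its endpoints agree outside $\Gamma_i$. By injectivity it has at most $2^t$ endpoints, and hence at most $\Delta2^t$ edges. By~\eqref{eq:iso}, its smaller side $D(B)$ has $O(N^{2/5})$ vertices. This is less than $N/3$ for large $N$.

Add a fixed string to all labels so that, for every light $i$ and every vertex $v$,
\begin{equation}\label{eq:parity}
\text{bit $i$ of $v$}\ \equiv\ \#\{B\text{ of color }i:\ v\in D(B)\}\pmod2 .
\end{equation}
This is possible because both sides change along the same edges and the graph is connected. A vertex in no $D(B)$ then has all light bits zero, so there are at most $2^t$ such vertices. Every other vertex lies in a set $D(B)$ that is maximal under inclusion.

\subsubsection{Counting maximal sides}
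Let $D(B)$ be maximal, let $i$ be the color of $B$, and let $v\in D(B)$ be an endpoint of an edge of $B$. We claim that every light bit $j\notin\Gamma_i$ is zero at $v$.

Otherwise, by~\eqref{eq:parity}, $v\in D(B')$ for a bond $B'$ of color $j$. No edge of $B$ changes bit $j$, and $B$ is connected. So all endpoints of $B$ lie in $D(B')$. The complement of $D(B')$ is connected and avoids these endpoints, so it lies on one side of $B$. It has more than $2N/3$ vertices, so this is the larger side. Thus $D(B)\subseteq D(B')$. The inclusion is strict, because $D(B')$ contains both ends of each edge of $B$. This contradicts maximality and proves the claim.

The label of $v$ is therefore supported on $\Gamma_i$ and the heavy bits. For each color, at most $2^{2t}$ vertices have this property, and each is an endpoint of at most $\Delta$ bonds of that color. There are thus at most $t^2\Delta2^{2t}$ maximal sides, and
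\begin{equation}
N\le2^t+t^2\Delta2^{2t}\cdot O(N^{2/5})=O(N^{4/5}\log^2N).
\end{equation}
This is false for large $N$. \qed

\end{document}
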